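# A short proof of the description of forking in differentially closed fields of positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski, León Sánchez and Martin-Pizarro described forking in $\mathrm{DCF}_{p,m}$ in terms of "differentially trap" fields, and showed that types over real algebraically closed sets are stationary. We give a short proof of their theorem, including stability. Its main ingredient is a characterization of trap fields by a universal property.

## 1. Introduction

Fix a prime $p$ and $m\ge 1$. A *differential field* is a field of characteristic $p$ with commuting derivations $\partial_1,\dots,\partial_m$. The theory of such fields has a model companion $\mathrm{DCF}_{p,m}$ (Wood [W] for $m=1$, Pierce [P] in general). We work in a monster model $\mathbb U$, and all other fields are small. Embeddings and homomorphisms of differential rings are understood to commute with the derivations.

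Let $\Theta$ be the set of operators $\partial_1^{j_1}\cdots\partial_m^{j_m}$. We write $C_F$ for the field of constants of $F$, and $F\{S\}$ for the differential ring generated by $S$ over $F$. For a differential subfield $F\subseteq\mathbb U$, put
$$\widetilde F=C_F^{1/p}=\{x\in\mathbb U: x^p\in F\}.$$
This field contains $F$, but need not be closed under the derivations. A *$p$-basis* of $\widetilde F$ over $F$ is a set $A$ such that the monomials $\prod_{a\in A} a^{e_a}$ with $0\le e_a<p$ form an $F$-basis of $\widetilde F$. A family $(s_i)$ is *separably independent* over $F$ if no $s_i$ is separably algebraic over $F(s_j:j\neq i)$.

**Definition** ([KLM, Definition 2.6]). The field $F$ is *differentially trap*, or just *trap*, if for some $p$-basis $A$ of $\widetilde F$ over $F$ the family $(\theta a)_{\theta\in\Theta,\,a\in A}$ is separably independent over $F$.

Mixed derivatives are included, as in Kolchin [K]; see the remark in Section 5. We write $\downarrow$ for non-forking independence.

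**Theorem** (Kowalski, León Sánchez, Martin-Pizarro [KLM, Theorems A and 3.5]).

1. *The theory $\mathrm{DCF}_{p,m}$ is stable.*
2. *Types over algebraically closed subsets of the real sort are stationary.*
3. *Let $k,K,L$ be definably closed subfields of $\mathbb U$ with $k\subseteq K\cap L$. Then $K\downarrow_k L$ if and only if $K$ and $L$ are algebraically independent over $k$ and the compositum $KL$ is trap.*

The properties of the relation in (3) listed in [KLM, Theorem 3.5], such as transitivity and local character, then hold because they hold for non-forking in every stable theory.

### Previous work

For $m=1$, Shelah [Sh] proved stability and implicitly described forking over models. The only proof of the full theorem that I know is the one in [KLM]. It develops the properties of trap fields by computations with $p$-bases and transcendence degrees, together with Kolchin's theorem on the constants of a differentially separably independent extension. It then verifies the Harnik–Harrington axioms [HH] in seven claims. Transitivity requires comparing $p$-bases over three different composita. Local character uses the stability of separably closed fields and Srour's description of their forking [Sr]. A second proof of stability, in the appendix of [KLM], also relies on the stability of separably closed fields.

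Martin-Pizarro's criterion [M, Proposition 1.4] shortens the list of axioms once stability is known. Over algebraically closed sets it still requires transitivity and base monotonicity.

### What is new

The theorem is that of [KLM]. The contribution here is a simpler proof.

* **A universal property.** We show that $F$ is trap if and only if every embedding $F\to\mathbb U$ extends to a homomorphism $F\{\widetilde F\}\to\mathbb U$ (Proposition 4). The properties of trap fields that we need then take a few lines each. We never compare two $p$-bases.
* **Stability from a dimension count.** It takes one paragraph of linear algebra (Proposition 2) and no model theory of separably closed fields.
* **No verification of transitivity, base monotonicity, finite character or local character.** We identify the non-forking extension as an invariant type. This device is standard; see [BK, §7] for a recent use over models.

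The use of tensor products in Section 5 follows Claims 1 and 2 in the proof of [KLM, Theorem 3.5]. No result of [KLM] is assumed, and we prove the case of Kolchin's theorem that we need. Apart from the existence of the model companion, we use only textbook facts.

## 2. Standard facts

**(F1) Fields** ([L, Ch. VIII, §§3–4], [B, Ch. V, §§15, 17]). Let $E$ and $N$ be field extensions of $F$.

* Suppose $E/F$ is separable. Then $p$-th powers of $F$-linearly independent elements of $E$ are $F$-linearly independent, and $E\otimes_FN$ is reduced. If $E$ and $N$ are algebraically independent over $F$, then $EN/N$ is separable.
* Suppose $E/F$ is regular, that is, separable with $F$ relatively algebraically closed in $E$. Then $E\otimes_FN$ is a domain. If $E$ and $N$ are algebraically independent over $F$, then $EN=\operatorname{Frac}(E\otimes_FN)$.

**(F2) Constants** ([K, Ch. II, §§1–3]). If $E/F$ is an extension of differential fields, then $F$ and $C_E$ are linearly disjoint over $C_F$. In particular, $E/F$ is separable whenever $F$ is *differentially perfect*, meaning $C_F=F^p$.

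**(F3) Forking** ([TZ, Chs. 7–8]). In a stable theory, let $M\supseteq k$ be a model that is $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>|k|+|T|$. A type over $M$ fixed by $\operatorname{Aut}(M/k)$ does not fork over $k$. All non-forking extensions to $M$ of a given type over $k$ are conjugate under $\operatorname{Aut}(M/k)$.

A differential structure extends uniquely to a separable algebraic extension. It also extends to a new $p$-th root of a constant, by declaring the root constant. So $\mathbb U$, being existentially closed, is separably closed and differentially perfect. A differential subfield $F\subseteq\mathbb U$ is therefore differentially perfect exactly when $\widetilde F=F$. This holds if $F$ is definably closed, or relatively algebraically closed in $\mathbb U$. We write $F^s\subseteq \mathbb U$ for the separable closure of $F$, which is again a differential field.

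The next lemma is the classical amalgamation and quantifier elimination statement (see [K], [W]). We include its proof.

**Lemma 1.**

(a) *If $E/F$ is a separable extension of differential fields, every embedding $\sigma:F\to\mathbb U$ extends to $E$. In particular, taking $F=\mathbb F_p$, every differential field embeds in $\mathbb U$.*

(b) *If $F\subseteq\mathbb U$ is differentially perfect, every embedding $F\to\mathbb U$ is elementary.*

*Proof.* (a) Choose a small $N\prec\mathbb U$ containing $\sigma F$, and a minimal prime $\mathfrak p$ of the reduced differential ring $E\otimes_FN$. For $x\in\mathfrak p$ there is $y\notin\mathfrak p$ with $xy=0$. Then $y^2\partial_ix=y\,\partial_i(xy)=0$, so $\partial_ix\in\mathfrak p$. The residue field at $\mathfrak p$ is thus a differential extension of $N$. It extends to a model of $\mathrm{DCF}_{p,m}$, which embeds in $\mathbb U$ over $N$ by model completeness and saturation.

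(b) By (F2) and (a), the embedding extends to a small elementary submodel containing $F$. Apply model completeness. ∎

## 3. Stability

As in [Sh] and [IL], we count types by attaching countably many parameters to each.

**Proposition 2.** *If $L\subseteq\mathbb U$ is differentially perfect, there are at most $|L|^{\aleph_0}$ one-types over $L$. Hence $\mathrm{DCF}_{p,m}$ is stable.*

*Proof.* Given $a\in\mathbb U$, define
$$R_0=L\{a\},\qquad V_n=\{x\in\mathbb U:x^p\in R_n\},\qquad R_{n+1}=L\{V_n\}.$$
Each $V_n$ is an $L$-vector space containing $R_n$. Since $\mathbb U/L$ is separable, (F1) gives $\dim_LV_n\le\dim_LR_n$. By induction every $R_n$ has countable dimension over $L$, and so does $R=\bigcup_n R_n$.

The field $\operatorname{Frac}R$ is differentially perfect: if $x^p=u/v$ with $u,v\in R$, then $(xv)^p\in R$, so $xv\in R$. By Lemma 1(b), $\operatorname{tp}(a/L)$ is determined by the isomorphism type of $(R,a)$ over $L$. Given an $L$-basis $(e_j)$ of $R$, this isomorphism type is determined by the coordinates of $1$, $a$, the $e_je_l$ and the $\partial_ie_j$. These form a countable family of elements of $L$. ∎

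## 4. Trap fields

Fix a differential subfield $F\subseteq\mathbb U$ and any $p$-basis $A$ of $\widetilde F$ over $F$. Let $F\{X\}$ be the differential polynomial ring, whose variables are the $\theta X_a$ for $\theta\in\Theta$ and $a\in A$. The elements $X_a^p-a^p$ are constants, so the ideal they generate is differential. Consider the differential ring
$$P=F\{X\}\big/\big(X_a^p-a^p:a\in A\big).$$

Let $Y$ be the set of variables $\theta X_a$ with $\theta\ne1$. Since $A$ is a $p$-basis, $X_a\mapsto a$ identifies $F[X_a:a\in A]/(X_a^p-a^p: a\in A)$ with $\widetilde F$. So, as a ring, $P$ is the polynomial ring $\widetilde F[Y]$. In particular, it is a domain. It has the following property.

> **(U)** Every embedding $\sigma:F\to\mathbb U$ extends to exactly one homomorphism $P\to\mathbb U$.

Indeed, $X_a$ can and must be sent to the unique $p$-th root of the constant $\sigma(a^p)$. When $\sigma$ is the inclusion, we obtain the evaluation map $\varepsilon:\theta X_a\mapsto\theta a$. It is the identity on $\widetilde F$, and its image is $F\{\widetilde F\}$.

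For each variable $z=\theta X_a$, the formal partial derivative $D_z=\partial/\partial z$ kills every generator $X_b^p-b^p$, so it acts on $P$. Each element of $P$ has a unique *reduced* representative, of degree less than $p$ in each $X_a$, and $D_z$ preserves reducedness. Hence, for $f\in P$,
$$D_zf=0\text{ for all }z\quad\Longrightarrow\quad f=\sum_\mu c_\mu\,\mu^p, \tag{1}$$
where the $\mu$ are distinct monomials in $Y$ and $c_\mu\in F\setminus\{0\}$.

The next lemma is a special case of Kolchin's theorem [K, Ch. II, §9]; compare [KLM, Lemma 2.7]. We prove it with a commutation rule familiar from the formal calculus of variations.

**Lemma 3.** *The field $\operatorname{Frac}P$ is differentially perfect.*

*Proof.* If $u/v$ is a constant, so is $uv^{p-1}$. It therefore suffices to show that every constant $f\in P$ is a $p$-th power.

Put $\delta=\partial_1$. Then $D_z=D_{\delta z}\,\delta-\delta\,D_{\delta z}$, because both sides are derivations that vanish on $F$ and agree on the variables. Since $\delta f=0$, we get
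$$D_zf=-\delta D_{\delta z}f=\dots=(-\delta)^nD_{\delta^nz}f.$$
The last term is zero for large $n$, as $f$ involves only finitely many variables. So $f=\sum c_\mu\mu^p$ as in (1). Now $0=\partial_if=\sum\partial_i(c_\mu)\mu^p$ for every $i$, so each $c_\mu$ lies in $C_F=\widetilde F^{\,p}$. Thus $f$ is a $p$-th power in $P$. ∎

**Proposition 4.** *The following are equivalent.*

(i) *The family $(\theta a)_{\theta\in\Theta,\,a\in A}$ is separably independent over $F$.*

(ii) *The map $\varepsilon:P\to F\{\widetilde F\}$ is an isomorphism.*

(iii) *Every embedding $F\to\mathbb U$ extends to a homomorphism $F\{\widetilde F\}\to\mathbb U$.*

*Since* (iii) *does not mention $A$, each condition is equivalent to $F$ being trap.*

*Proof.* (ii)⇒(iii) follows from (U).

(iii)⇒(ii). By Lemma 1(a) there is an embedding $\tau:\operatorname{Frac}P\to\mathbb U$. Extend $\tau|_F$ to a homomorphism $\rho:F\{\widetilde F\}\to\mathbb U$. The uniqueness in (U) gives $\rho\circ\varepsilon=\tau|_P$, so $\varepsilon$ is injective.

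(i)⇔(ii). Let $I=\ker\varepsilon$. An element is separably algebraic over a field exactly when it is a simple root of a polynomial over that field. Clearing denominators, we see that (i) says precisely that $D_zI\subseteq I$ for all $z$. This holds if $I=0$.

Conversely, suppose that $I\neq0$ is closed under all $D_z$. Choose a nonzero $f\in I$ of least degree $d$ in $Y$ and, subject to this, with reduced representative of least total degree. We have $d>0$, since $\varepsilon$ is injective on $\widetilde F$. By minimality all $D_zf$ vanish, so $f=\sum c_\mu\mu^p$ as in (1), with $\deg\mu\le d/p$.

The constants $\varepsilon(\mu)^p$ are thus linearly dependent over $F$. By (F2) they are linearly dependent over $C_F=\widetilde F^{\,p}$, say $\sum b_\mu^p\,\varepsilon(\mu)^p=0$ with $b_\mu\in\widetilde F$ not all zero. Then $\sum b_\mu\mu$ is a nonzero element of $I$ whose degree in $Y$ is at most $d/p<d$, a contradiction. ∎

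**Corollary 5.**

(a) *Every differential field has an embedding into $\mathbb U$ with trap image.*

(b) *Every isomorphism between trap fields is elementary.*

(c) *If $E$ is trap and $E/F$ is a separable extension of differential fields, then $F$ is trap.*

(d) *A differential subfield $F\subseteq\mathbb U$ is trap if and only if $F^s$ is trap.*

*Proof.* (a) By Lemma 1(a) we may start with $F\subseteq\mathbb U$, form $P$, and choose an embedding $\tau:\operatorname{Frac}P\to\mathbb U$. It maps the subfield $\widetilde F$ of $P$ onto $\widetilde{\tau F}$. So the $\tau(X_a)$ form a $p$-basis of $\widetilde{\tau F}$ over $\tau F$, and the injectivity of $\tau$ gives (ii) for this basis.

(b) Let $\sigma:F\to G$ be such an isomorphism. Extend $\sigma$ and $\sigma^{-1}$ by (iii). Since $p$-th roots are unique, the extensions restrict to mutually inverse maps between $\widetilde F$ and $\widetilde G$. They are therefore mutually inverse isomorphisms between $F\{\widetilde F\}$ and $G\{\widetilde G\}$. The fraction fields of these rings are differentially perfect by (ii) and Lemma 3. Apply Lemma 1(b).

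(c) Any embedding $F\to\mathbb U$ extends to $E$ by Lemma 1(a), and then to $E\{\widetilde E\}\supseteq F\{\widetilde F\}$ by (iii). So $F$ satisfies (iii).

(d) If $F^s$ is trap, so is $F$, by (c). Suppose $F$ is trap. By (a), choose an embedding $\tau$ of $F^s$ whose image $(\tau F)^s$ is trap. Then $\tau F$ is trap by (c), so by (b) the map $\tau|_F$ extends to an automorphism of $\mathbb U$. This automorphism carries $F^s$ onto the trap field $(\tau F)^s$, so $F^s$ is trap. ∎

## 5. Proof of the theorem

Part (1) is Proposition 2. For (2) and (3), let $k\subseteq K\cap L$ be any differentially perfect subfields of $\mathbb U$; this covers definably closed subfields. Write $K\downarrow^*_kL$ if $K$ and $L$ are algebraically independent over $k$ and $KL$ is trap. This relation is invariant under automorphisms of $\mathbb U$.

**Step 1: we may assume that $\mathbb U/k$ is regular.** Since $\mathbb U$ is separable over $k$, $K$ and $L$, the fields $k^s$, $K^s$ and $L^s$ are their relative algebraic closures in $\mathbb U$. In particular they are differentially perfect, and $\mathbb U/k^s$ is regular. Passing to these fields affects neither forking nor algebraic independence. It does not affect whether the compositum is trap, by Corollary 5(d) and the equality $(KL)^s=(K^sL^s)^s$.

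So assume $\mathbb U/k$ is regular. Fix an enumeration of $K$ and put $q=\operatorname{tp}(K/k)$.

**Step 2: for each differentially perfect $N\supseteq k$, the conditions $K'\models q$ and $K'\downarrow^*_kN$ define a complete type $q_N$ over $N$.**

By (F1), $K\otimes_kN$ is a differential domain. By Corollary 5(a), its fraction field has an embedding $\tau$ into $\mathbb U$ with trap image. By Lemma 1(b), $\tau|_N$ is elementary, so after composing with an automorphism we may assume that $\tau|_N$ is the identity. Then $\tau K\downarrow^*_kN$, and $\tau K\models q$ by Lemma 1(b) again.

Suppose $K'$ and $K''$ both satisfy the conditions. By (F1), both $K'N$ and $K''N$ are canonically isomorphic to the differential field $\operatorname{Frac}(K\otimes_kN)$. The resulting isomorphism $K'N\to K''N$ fixes $N$ and respects the enumerations. It is elementary by Corollary 5(b), so $K'$ and $K''$ have the same type over $N$.

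**Step 3: $q_L$ is the unique non-forking extension of $q$ to $L$.**

Choose a model $M\supseteq L$ as in (F3). The definition of $q_M$ involves only $q$ and $M$, so $q_M$ is fixed by $\operatorname{Aut}(M/k)$. By (F3), it is the unique non-forking extension of $q$ to $M$. Every non-forking extension of $q$ to $L$ extends to one over $M$, so the restriction of $q_M$ is the unique non-forking extension of $q$ to $L$.

To identify this restriction, let $K'\models q_M$. The fields $K'L$ and $M$ are algebraically independent over $L$, and $M/L$ is separable. So $K'M/K'L$ is separable by (F1), and $K'L$ is trap by Corollary 5(c). As $K'$ and $L$ are algebraically independent over $k$, we conclude that $K'\models q_L$.

**Conclusion.** Steps 2 and 3 give
$$K\downarrow_kL\iff K\models q_L\iff K\downarrow^*_kL,$$
which proves (3).

For (2), let $k$ be algebraically closed in the real sort. Then $k$ is a differentially perfect subfield and $\mathbb U/k$ is regular. Given a tuple $a$ and a set $B\supseteq k$, apply Step 3 with $K=\operatorname{dcl}(k\cup a)$ and $L=\operatorname{dcl}(B)$. It shows that $\operatorname{tp}(a/k)$ has exactly one non-forking extension to $B$. ∎

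**Remark (mixed derivatives).** The family displayed in [KLM, Definition 2.4] lists only the pure derivatives $\partial_i^ja$. For $m=1$ this is our family. For $m\geq2$ it must be read as including mixed derivatives, as in the result of Kolchin quoted there.

To see this, take $m=2$, $k=\mathbb F_p^{\mathrm{alg}}$, and $x$ with $\partial_1x=1$ and $\partial_2x=0$. Let $y$ and its pure derivatives be algebraically independent over $k(x)$. Then $K=k(x+y^p)$ and $L=k(x)$ are differentially perfect and algebraically independent over $k$, and $\{y\}$ is a $p$-basis of $\widetilde{KL}$ over $KL$. Both $\partial_1\partial_2y=0$ and $\partial_1\partial_2y\ne0$ can occur, and they give different extensions of $\operatorname{tp}(K/k)$ to $L$. A condition on pure derivatives alone would admit both, contrary to stationarity.
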